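# The optimal interior rate of polynomial approximation and interpolation on continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** For continua of the class $H^*$, and under a Dini-type condition on $f$, Andrievskii, Pritsker and Varga constructed interpolating polynomials that satisfy Dzyadyk's estimate on the boundary and have error $\exp(-cn^\alpha)$ inside, with an unspecified $\alpha>0$. We remove the condition on $f$, replace $n^\alpha$ by an explicit sequence $\lambda_n$, and prove that this rate is optimal for each individual continuum. For near-best uniform approximation we obtain the same optimal rate on every continuum with connected complement. Geometric convergence inside is possible for all $f$ exactly when interior harmonic measure is at most a constant multiple of equilibrium measure.

## 1. Introduction

Throughout, $E\subset\mathbb C$ is a continuum with connected complement $\Omega=\overline{\mathbb C}\setminus E$, boundary $L$ and nonempty interior $E^\circ$. Let $A(E)$ be the space of functions continuous on $E$ and analytic in $E^\circ$. Let $\mathcal P_n$ be the polynomials of degree at most $n$, and put $e_n(f)=\inf_{p\in\mathcal P_n}\|f-p\|_E$. We write $B(z,r)$ for an open disc, $\mathbb D=B(0,1)$ and $\mathbb T=\partial\mathbb D$.

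Let $g$ be the Green function of $\Omega$ with pole at infinity, extended by zero on $E$. Put
$$D_t=\{g<t\},\qquad \Gamma_t=\partial D_t,\qquad t_n=\log(1+1/n),\qquad \rho_n(z)=\operatorname{dist}(z,\Gamma_{t_n}).$$
The $k$-th modulus of continuity is
$$\omega_k(f,\delta)=\sup_{z\in E}\ \inf_{p\in\mathcal P_{k-1}}\|f-p\|_{E\cap \overline{B(z,\delta)}}.$$

The class $H^*$ is defined in [2, §1]. It contains all closed quasidisks and is, under mild restrictions, the largest class on which Dzyadyk-type estimates hold. We use it only through Theorem A and three facts stated in Section 5.

### Known results

**Theorem A** (Andrievskii, Pritsker and Varga [2, Theorem 1]). *Let $E\in H^*$, $f\in A(E)$, $k\ge1$, and let $z_1,\dots,z_J\in E$ be distinct. For $n\ge J+k$ there are $p_n\in\mathcal P_n$ with*
$$|f(z)-p_n(z)|\le C\omega_k(f,\rho_n(z))\quad(z\in L),\qquad p_n(z_i)=f(z_i)\quad(1\le i\le J).\tag{1.1}$$
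*If, moreover,*
$$\int_0^\delta\omega_k(f,t)\,\frac{dt}t\le C\omega_k(f,\delta)\qquad(0<\delta<1),\tag{1.2}$$
*one can also have $\|f-p_n\|_K\le C\exp(-cn^\alpha)$ on compact sets $K\subset E^\circ$, for some $\alpha>0$.*

This result is restated in the survey [1], and I know of no later improvement for the class $H^*$. More is known for special domains.

* For analytic boundaries, Saff and Totik [8] obtained near-best approximants that converge geometrically inside.
* Maimeskul [6], Shirokov and Totik [11], and Shirokov [9] obtained rates $\exp(-cn^\alpha)$ under geometric hypotheses, typically an exterior wedge condition.
* By [11], an exterior angle smaller than $\pi$ prevents geometric convergence unless $f$ is analytic at the vertex, and no single rate works for all compact sets.
* Shirokov [10] obtained geometric convergence inside certain convex domains in $\mathbb C^d$.

### New results

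For $a\in E^\circ$, let $u_t$ be the Green function of $D_t$ with pole at $a$. Define
$$\eta(t)=\max_L u_t,\qquad \lambda_n(a)=\frac1{\eta(t_n)}.$$
Let $g_a$ be the Green function, with pole at $a$, of the component of $E^\circ$ containing $a$, extended by zero elsewhere.

**Theorem 1.** *Let $E\in H^*$, $f\in A(E)$, $k\ge1$, and let $z_1,\dots,z_J\in E$ be distinct. There are $p_n\in\mathcal P_n$, $n\ge J+k$, satisfying (1.1) and*
$$\|f-p_n\|_K\le C\exp(-c\lambda_n(a))$$
*for every $a\in E^\circ$ and every compact subset $K$ of the component containing $a$. The constants are independent of $n$. Condition (1.2) is not required.*

For near-best approximation no geometric hypothesis is needed.

**Theorem 2.** *For every $\varepsilon>0$ there are positive numbers $c_1,c_2,\dots$, depending only on $\varepsilon$, with the following property. Let $E$ be arbitrary, and choose a point $a_j$ in each component $G_j$ of $E^\circ$. For every $f\in A(E)$ and $n\ge1$ there is $p_n\in\mathcal P_n$ with $\|f-p_n\|_E\le(2+\varepsilon)e_n(f)$ and*
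$$|f(z)-p_n(z)|\le(2+\varepsilon)\,e_n(f)\exp\big(-\lfloor c_j\lambda_n(a_j)\rfloor\, g_{a_j}(z)\big)\qquad(z\in G_j).$$
*For $n\ge 2J$ one can also interpolate $f$ at $J$ given points of $E$, if $2+\varepsilon$ is replaced by a constant independent of $f$ and $n$.*

The rate cannot be improved on any continuum.

**Theorem 3.** *Let $K\subset E^\circ$ be a closed disc centred at $a$, and let $\Lambda_n>0$ satisfy $\sup_n\Lambda_n/\lambda_n(a)=\infty$. Consider the property*
$$\|f-p_n\|_K=O(e^{-c\Lambda_n})\quad\text{for some }c>0.\tag{1.3}$$

*(i) There is $f\in A(E)$ for which no sequence $p_n\in\mathcal P_n$ that is uniformly bounded on $E$ satisfies (1.3).*

*(ii) If $E\in H^*$ and $0<\beta<1$, there is a $\beta$-Hölder function $f\in A(E)$ for which no sequence $p_n\in\mathcal P_n$ with $|f-p_n|\le C\rho_n^\beta$ on $L$ satisfies (1.3).*

In (ii) we have $\omega_k(f,\delta)\le C\delta^\beta$, so Theorem 1 is sharp for every $k$.

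Finally we evaluate $\lambda_n$. Let $\mu$ be the equilibrium measure of $E$, and let $\nu_a$ be harmonic measure at $a$ in its component.

**Theorem 4.**

*(i) If $E\in H^*$, then $\lambda_n(a)\ge cn^\alpha$ with $\alpha=\alpha(E)>0$. Thus Theorem 1 contains Theorem A.*

*(ii) For every $E$,*
$$\lim_{n\to\infty}\frac n{\lambda_n(a)}=\inf\{\kappa:\nu_a\le\kappa\mu\}\qquad(\inf\emptyset=\infty).$$

*(iii) If $L$ is a quasicircle, then*
$$1/\lambda_n(a)\asymp\sup\{\nu_a(I): I\subset L\text{ an arc},\ \mu(I)\le1/n\}.$$

*(iv) If $L$ is a piecewise $C^2$ Jordan curve with exterior angles $\theta_i\pi$, $0<\theta_i<2$, then $\lambda_n(a)\asymp n^{\theta/(2-\theta)}$, where $\theta=\min(1,\theta_1,\theta_2,\dots)$.*

Consequently, **every $f\in A(E)$ has near-best approximants converging geometrically inside the component of $a$ if and only if $\nu_a\le\kappa\mu$ for some $\kappa$.** For $E\in H^*$, the same criterion holds for approximants satisfying (1.1). For an L-shaped domain the optimal rate is $\exp(-cn^{1/3})$.

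For special domains these statements overlap with [6, 8–11]. What is new is the exact rate and the criterion on all continua under consideration, together with the removal of (1.2) on $H^*$.

The main step is Proposition 8, a polynomial approximation theorem whose constants do not depend on the continuum.

## 2. The function $\eta$

Fix $a\in E^\circ$, with component $G$. Let $\phi_t:D_t\to\mathbb D$ be conformal with $\phi_t(a)=0$, so that $u_t=-\log|\phi_t|$. This map extends analytically across $\Gamma_t$. Let $\Psi:\{|w|>1\}\to\Omega$ be conformal with $\Psi(w)\sim\operatorname{cap}(E)w$ at infinity.

The maximum principle gives
$$u_t\le\eta(t)\ \text{ on }D_t\setminus G,\qquad 0\le u_t-g_a\le\eta(t)\ \text{ on }D_t,\tag{2.1}$$
$$u_t\le\eta(t)(1-g/t)\ \text{ on }D_t\setminus E.\tag{2.2}$$
In particular, $\{|\phi_t|<e^{-\eta(t)}\}\subset G$.

**Lemma 5.**

*(a) $\eta(T)\le (T/t)\eta(t)$ for $0<t\le T$.*

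*(b) $\lambda_n(a)\le n+1$.*

*(c) $\lambda_n(a)\ge c(\max_L\rho_n)^{-1/2}\to\infty$.*

*(d) $\lambda_n(a)\asymp\lambda_n(a')$ for fixed $a,a'\in G$.*

*Proof.* (a) By (2.2), the harmonic function $u_T-u_t$ is at most $\eta(T)(1-t/T)$ on $\Gamma_t$, hence in $D_t$. Evaluate it at a point of $L$ where $u_T=\eta(T)$.

(b) The Green potential of $\mu$ in $D_t$ is $t-g$. Hence $\int u_t\,d\mu=t$, and $\eta(t_n)\ge t_n\ge1/(n+1)$.

(c) Koebe's theorems give $\rho_n(\zeta)\ge\frac1{16}(1-|\phi_{t_n}(\zeta)|)^2\operatorname{dist}(a,L)$ for $\zeta\in L$. By Dini's theorem, $\max_L\rho_n\to0$.

(d) Apply Harnack's inequality to the Green function as a function of its pole. ∎

We shall use the following construction twice. For large $n$, write $\phi=\phi_{t_n}$ and $\eta=\eta(t_n)\le1$. Choose $\zeta\in L$ with $|\phi(\zeta)|=e^{-\eta}$, and put $z(x)=\phi^{-1}(e^{-x\eta}\phi(\zeta))$. By (2.1) and Koebe's theorems,
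$$z(x)\in G,\qquad g_a(z(x))\ge x\eta,\qquad |z(x)-\zeta|\asymp x\rho_n(\zeta)\qquad(0<x\le1),\tag{2.3}$$
with absolute constants.

## 3. Approximating functions of $\phi_t$

In Sections 3 and 4, every constant denoted by $C$ is absolute. The first lemma uses the classical generating function of the Faber polynomials.

**Lemma 6.** *Let $h$ be analytic near $\overline{D_T}$, and let $m>0$ be real. There is a polynomial $P$ of degree at most $m$ with*
$$\|h-P\|_E\le\frac C{mT}\int_{\Gamma_T}|dh|.$$

*Proof.* For $z\in E$ and $|w|>1$, put
$$\ell_z(w)=\log\frac{\Psi(w)-z}{\operatorname{cap}(E)\,w},\qquad \ell_z(\infty)=0.$$
The coefficient of $w^{-j}$ in $\ell_z$ is a polynomial in $z$ of degree at most $j$. The distortion theorem, applied to the univalent function $1/(\Psi(1/\cdot)-z)$, gives
$$|1+w\ell_z'(w)|\le\frac{|w|+1}{|w|-1}.$$
Hence $|w\ell_z'(w)|\le C/T$ on $|w|=e^T$. For $T>1$ this also uses Schwarz's lemma at infinity.

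Convolve $\ell_z$ on this circle with a Jackson kernel of degree at most $m$. The result $\ell_z^*$ is a polynomial in $z$ of degree at most $m$, and $|\ell_z-\ell_z^*|\le C/(mT)$. Cauchy's formula and integration by parts give
$$h(z)=\text{const}-\frac1{2\pi i}\int_{|w|=e^T}\ell_z(w)\,d(h\circ\Psi)(w).$$
Replace $\ell_z$ by $\ell^*_z$ to obtain $P$. ∎

For $\sigma>0$ put
$$b_\sigma(w)=\frac{\sigma}{\sigma+1-w}.$$
On $\overline{\mathbb D}$ we have $|\sigma+1-w|\ge\max(\sigma,|1-w|)$. In particular $|b_\sigma|\le1$ there.

**Lemma 7.** *Let $\xi\in\mathbb T$, $\sigma\ge\eta(t)$ and $\varepsilon=(\eta(t)/\sigma)^{1/6}$. There is a polynomial $A$ of degree at most $\varepsilon/t$ with*
$$\|b_\sigma(\bar\xi\phi_t)-A\|_E\le C\varepsilon.$$

*Proof.* We compare $\phi_t$ with $\phi_T$ for $T=\varepsilon^{-2}t$. Put $\delta=\varepsilon^2\sigma$. By Lemma 5(a),
$$\eta(T)\big(1+\log(T/t)\big)\le(T/t)^2\eta(t)=\delta.$$
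Write
$$\phi_T\circ\phi_t^{-1}(w)=we^{-H(w)},\qquad v(x)=\operatorname{Im}H(e^{ix}).$$
By (2.1), $0\le\operatorname{Re}H\le\delta$. The conjugate of a bounded function lies in BMO [3, Ch. VI], so $\|v\|_{\mathrm{BMO}(\mathbb R)}\le C\delta$.

We next prove the one-sided bound
$$v(x')-v(x)\le x'-x+C\delta\qquad(x\le x').\tag{3.1}$$
The function $u_T(\Psi(e^{s+i\theta}))$ is harmonic for $0<s<T$, is bounded by $\eta(T)$, and vanishes at $s=T$. After reflection in $s=T$, the interior gradient estimate bounds its gradient by $C\eta(T)/s$ for $s\le T$. Hence a continuous branch $\Theta(s,\theta)$ of $\arg\phi_T(\Psi(e^{s+i\theta}))$ satisfies
$$|\Theta(t,\theta)-\Theta(T,\theta)|\le C\eta(T)\log(T/t)\le C\delta.$$
Both $\Theta(T,\theta)$ and $x=\arg\phi_t(\Psi(e^{t+i\theta}))$ increase with $\theta$. Since $\Theta(t,\theta)=x-v(x)+\text{const}$, (3.1) follows.

By (3.1),
$$\frac1\delta\int_x^{x+\delta}v-C\delta\le v(x)\le\frac1\delta\int_{x-\delta}^xv+C\delta.$$
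By the BMO bound, the means of $v$ over two intervals of length $\delta$ at distance $d$ differ by at most $C\delta\log(2+d/\delta)$. Therefore
$$|v(x)-v(x')|\le C\sqrt{\delta(\delta+|x-x'|)}.$$

Write $\xi=e^{ix_0}$ and put $\xi_1=\xi e^{-iv(x_0)}$. For $z\in\Gamma_t$ and $w=\phi_t(z)$, we get
$$|\bar\xi_1\phi_T(z)-\bar\xi w|\le|H(w)-iv(x_0)|\le C\sqrt{\delta\,|\sigma+1-\bar\xi w|}.$$
On $\overline{\mathbb D}$ we have $|b_\sigma(w_1)-b_\sigma(w_2)|\le|w_1-w_2|/|\sigma+1-w_1|$. Hence
$$|b_\sigma(\bar\xi\phi_t)-b_\sigma(\bar\xi_1\phi_T)|\le C\sqrt{\delta/\sigma}=C\varepsilon$$
on $\Gamma_t$, and so on $E$.

Finally, $h=b_\sigma(\bar\xi_1\phi_T)$ maps $\Gamma_T$ bijectively onto a circle in $\overline{\mathbb D}$, so $\int_{\Gamma_T}|dh|\le2\pi$. Apply Lemma 6 with $m=\varepsilon/t$, for which $mT=1/\varepsilon$. ∎

**Proposition 8.** *For every $\varepsilon>0$ there is $\kappa>0$, depending only on $\varepsilon$, such that the following holds. If $V$ is a polynomial of degree at most $\kappa\lambda_n(a)$, there is a polynomial $P$ with*
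$$\deg P\le\varepsilon n,\qquad \|V\circ\phi_{t_n}-P\|_E\le\varepsilon\|V\|_{\mathbb D}.$$

*Proof.* Assume that $V$ is nonconstant and $\|V\|_{\mathbb D}=1$. Put
$$t=t_n,\qquad\phi=\phi_t,\qquad\sigma=1/\deg V,\qquad \varepsilon_i=\big(\eta(t)/(2^i\sigma)\big)^{1/6}\quad(i\ge0).$$
Then $\varepsilon_0\le\kappa^{1/6}$ is as small as we wish. We first localize the error in Lemma 7, and then integrate over $\xi$.

*Step 1: cut-off polynomials.* Fix $\xi\in\mathbb T$ and let $h_i=b_{2^i\sigma}(\bar\xi\phi)$. By Lemma 7, choose $A_i$ with $\deg A_i\le\varepsilon_i/t$ and $\|A_i-h_i\|_E\le C\varepsilon_i$. For $z\in E$ put $y_i=|\xi-\phi(z)|/(2^i\sigma)$. Then
$$|h_i|\le\min(1,1/y_i),\qquad|1-h_i|\le y_i.$$
The product $\Pi_j=\prod_{i\ge j}A_i$ therefore converges uniformly on $E$ to a polynomial of degree at most $C\varepsilon_0/t$. Every subproduct is bounded by $\prod_i(1+C\varepsilon_i)\le2$, and $|A_i|\le1/4$ whenever $y_i\ge8$. It follows that
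$$|1-\Pi_j|\le C\min(1,\varepsilon_j+y_j),\qquad|\Pi_j|\le C(1+y_j)^{-2}.\tag{3.2}$$

*Step 2: localized approximation of $h_0$.* The identity $h_i=\frac12h_{i+1}+\frac12h_ih_{i+1}$ gives
$$h_0=\sum_{i\ge0}2^{-i-1}h_ih_{i+1}.$$
Choose the integer $d=d_i$ with $\varepsilon_i^{-1/2}\le2^d<2\varepsilon_i^{-1/2}$. Since $y_{i+d}=2^{-d}y_i$, (3.2) yields
$$\begin{aligned}|h_ih_{i+1}-A_iA_{i+1}\Pi_{i+d}|&\le|h_ih_{i+1}|\,|1-\Pi_{i+d}|+C\varepsilon_i|\Pi_{i+d}|\\
&\le C\,\frac{\varepsilon_i+2^{-d/2}y_i^{1/2}}{(1+y_i)^2}+C\,\frac{\varepsilon_i2^{3d/2}}{(1+y_i)^{3/2}}\le\frac{C\varepsilon_i^{1/4}}{(1+y_i)^{3/2}}.\end{aligned}$$
Thus $P_\xi=\sum_i2^{-i-1}A_iA_{i+1}\Pi_{i+d_i}$ is a polynomial of degree at most $C\varepsilon_0/t$, and
$$|b_\sigma(\bar\xi\phi(z))-P_\xi(z)|\le C\sum_{i\ge0}2^{-i}\varepsilon_i^{1/4}\Big(1+\frac{|\xi-\phi(z)|}{2^i\sigma}\Big)^{-3/2}.\tag{3.3}$$
The right side is positive and continuous on $\mathbb T\times E$. After doubling $C$, we may therefore take $P_\xi$ piecewise constant in $\xi$. The integral of the right side over $\xi\in\mathbb T$ is at most
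$$C\sum_i2^{-i}\varepsilon_i^{1/4}\,2^i\sigma\le C\sigma\varepsilon_0^{1/4}.$$

*Step 3: integration.* On $|w|=1+\sigma$ we have $|V|\le e$. By Cauchy's formula,
$$V\circ\phi=\frac{1+\sigma}{2\pi\sigma}\int_{\mathbb T}V((1+\sigma)\xi)\,b_\sigma(\bar\xi\phi)\,|d\xi|.$$
Replace $b_\sigma(\bar\xi\phi)$ by $P_\xi$. This gives a polynomial of degree at most $C\varepsilon_0n$, with error at most $C\varepsilon_0^{1/4}$ on $E$. Take $\kappa$ small. ∎

## 4. Bounded interpolation and the proof of Theorem 2

**Proposition 9.** *For $0<\varepsilon<1$ there are $c_j>0$, depending only on $j$ and $\varepsilon$, with the following property. Let $a_1,a_2,\dots$ be finitely or infinitely many points in distinct components $G_j$ of $E^\circ$, and let $0\le N_j\le c_j\lambda_n(a_j)$ be integers. For every bounded analytic $r$ on $E^\circ$ there is a polynomial $p$ such that*
$$\deg p\le\varepsilon n,\qquad\|p\|_E\le(1+\varepsilon)\sup|r|,$$
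*and $r-p$ vanishes to order at least $N_j$ at each $a_j$.*

*Proof.* Let $\delta$ be a sufficiently small absolute multiple of $\varepsilon$. Put $\delta_j=2^{-j}\delta$ and $q=1+\lceil1/\delta\rceil$. We require $c_j\le\delta_j/q$, and we shall decrease $c_j$ further. By Lemma 5(b), only finitely many $N_j$ are nonzero. Discard the other indices, without renumbering.

Let $\phi_j$ now denote the map $\phi_{t_n}$ associated with $a_j$, and let $\eta_j=1/\lambda_n(a_j)$. By (2.1),
$$Y_j:=\{|\phi_j|<e^{-\delta/(qN_j)}\}\subset G_j.$$
Let $r$ be any analytic function on $Y=\bigcup Y_j$ with $|r|\le1$.

*Step 1: one component.* Let $S_m$ be the Fejér mean, with multipliers $(1-i/m)_+$, of the Taylor series of $r\circ\phi_j^{-1}$ at $0$. The de la Vallée Poussin mean
$$V_j=\frac{qS_{qN_j}-S_{N_j}}{q-1}$$
has the same Taylor coefficients through order $N_j$. Its degree is less than $qN_j$, and its modulus on the disc $\phi_j(Y_j)$ is at most $(q+1)/(q-1)$. Hence $\|V_j\|_{\mathbb D}\le(1+2\delta)e^\delta$. If $c_j$ is small, Proposition 8 gives $P_j$ with
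$$\deg P_j\le\delta_jn,\qquad\|P_j-V_j\circ\phi_j\|_E\le\delta.$$

*Step 2: separating the components.* We construct polynomials $\chi_j$ of degree at most $\delta_jn$ such that
$$\begin{gathered}|\chi_j|+|1-\chi_j|\le1+\delta_j\ \text{ on }E,\\ |1-\chi_j|\le\delta_j\ \text{ on }Y_j,\qquad|\chi_j|\le\delta_j\ \text{ on }Y_i\quad(i<j).\end{gathered}\tag{4.1}$$
We use a familiar device from the theory of peak functions. Fix a polynomial $F$, depending only on $j$ and $\delta$, with
$$F(0)=1,\qquad F(1)=0,\qquad(|F|+|1-F|)^j\le1+\delta_j/2\ \text{ on }\overline{\mathbb D}.$$
To obtain it, map $\mathbb D$ conformally onto a thin rectangle $(0,1+\tau)\times(-\tau,\tau)$ with $0\mapsto1$ and $1\mapsto0$. Then approximate this map uniformly by polynomials with the same values at $0$ and $1$.

For $i<j$, the map $\phi_j\circ\phi_i^{-1}$ is an automorphism of $\mathbb D$, so $\phi_j(Y_i)$ is a Euclidean disc. By (2.1) it lies in $\{e^{-\eta_j}\le|w|<1\}$. It is therefore contained in $B(\xi_i,2\eta_j)$ for some $\xi_i\in\mathbb T$. For a positive integer $l$, put
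$$R(w)=\prod_{i<j}F\big((\bar\xi_iw)^{lN_j}\big).$$
The function $x\mapsto|x|+|1-x|$ is submultiplicative, so $|R|+|1-R|\le1+\delta_j/2$ on $\overline{\mathbb D}$.

On $\phi_j(Y_j)$, each point at which $F$ is evaluated has modulus at most $e^{-l\delta/q}$. Choose $l=l(j,\delta)$ so large that $|1-R|\le\delta_j/2$ there. On $\phi_j(Y_i)$ we have
$$|(\bar\xi_iw)^{lN_j}-1|\le2lN_j\eta_j\le2lc_j,$$
so $|R|\le\delta_j/2$ there if $c_j$ is small. Finally, $\deg R\le jl(\deg F)c_j\lambda_n(a_j)$. For small $c_j$, Proposition 8 approximates $R\circ\phi_j$ within $\delta_j/4$ by a polynomial $\chi_j$ of degree at most $\delta_jn$. This proves (4.1).

*Step 3: gluing.* Start with $h=0$. Running through the indices in increasing order, replace $h$ by $(1-\chi_j)h+\chi_jP_j$. The degree stays at most $2\delta n$, and
$$\|h\|_E\le e^\delta\max_j\|P_j\|_E\le1+C\delta.$$
After step $i$ we have $|h-P_i|\le C\delta_i$ on $Y_i$. A later step $j$ changes $h$ there by at most $C\delta_j$.

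For the final $h$, define $r_1=V_j\circ\phi_j-h$ on $Y_j$. Then $|r_1|\le C\delta$ on $Y$, and $r-h-r_1$ vanishes to order at least $N_j$ at each $a_j$.

*Step 4: iteration.* Apply the same construction to $r_1$ after rescaling, and continue. The resulting polynomials all have degree at most $2\delta n$, and their norms have sum at most $(1+C\delta)/(1-C\delta)\le1+\varepsilon$. The remainders tend to zero uniformly on $Y$. The sum of the polynomials is the required $p$. ∎

**Corollary 10.** *There are absolute constants $c_j^*>0$ with the following property. Let $a_1,a_2,\dots$ be any distinct points of $E^\circ$, and let $0\le N_j\le c_j^*\lambda_n(a_j)$ be integers. There is a polynomial $Q$ with*
$$\deg Q\le n/2,\qquad\tfrac12\le|Q|\le2\ \text{ on }L,\tag{4.2}$$
*whose zeros in $E$ are exactly the $a_j$, with multiplicities $N_j$. Consequently*
$$|Q|\le2\exp\Big(-\sum_jN_jg_{a_j}\Big)\quad\text{on }E.\tag{4.3}$$

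*Proof.* Put $\varepsilon=2^{-j-4}$ and take $c_j^*\le\varepsilon$ sufficiently small. Only finitely many $N_j$ are then nonzero. For each such $j$, Proposition 8 gives $P$ with $\|P-\phi_j^{N_j}\|_E\le\varepsilon$. Proposition 9, for the single point $a_j$, gives $p$ with $\|p\|_E\le2\varepsilon$ that interpolates $P-\phi_j^{N_j}$ to order $N_j$. Both polynomials have degree at most $\varepsilon n$.

Thus $Q_j=P-p$ vanishes to order at least $N_j$ at $a_j$, and $\|Q_j-\phi_j^{N_j}\|_E\le3\varepsilon$. On $L$ we have $1-\varepsilon\le|\phi_j^{N_j}|\le1$. Hence, on $L$,
$$\big||Q_j|-1\big|\le2^{-j-2},\qquad|Q_j/\phi_j^{N_j}-1|<1.$$
The second inequality extends to $E$ by the maximum principle, which determines the zeros of $Q_j$ in $E$. Take $Q=\prod Q_j$. The maximum principle gives (4.3). ∎

**Proof of Theorem 2.** Assume $\varepsilon<1$. Take $c_j$ from Proposition 9, decreased so that $c_j\le c_j^*$, and put $N_j=\lfloor c_j\lambda_n(a_j)\rfloor$. Let $p_n^*$ be a best approximant to $f$. Apply Proposition 9 to $r=f-p_n^*$, and put $p_n=p_n^*+p$. Then $\|f-p_n\|_E\le(2+\varepsilon)e_n(f)$. The interior bound is the maximum principle for the subharmonic function $\log|f-p_n|+N_jg_{a_j}$ in $G_j$.

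To interpolate at $J$ given points, take $Q$ from Corollary 10. The function $F=(f-p_n)/Q$ lies in $A(E)$, and $\|F\|_E\le6e_n(f)$. Let $\mathcal LF$ be its Lagrange interpolant at these points. Then $p_n+Q\mathcal LF\in\mathcal P_n$ has error $Q(F-\mathcal LF)$, and (4.3) applies. ∎

*Remark.* No number smaller than $2$ can replace $2+\varepsilon$ in Theorem 2. Take $E=\overline{\mathbb D}$, $a_1=0$ and $f=(x-z^{n+1})/(1-xz^{n+1})$ with $0<x<1$, so that $e_n(f)\le1$. For large $n$ the theorem forces $p_n(0)=x$. The mean of $p_n-f$ over the $(n+1)$-st roots of unity is then $1+x$.

## 5. Proof of Theorem 1

Write $\rho=\rho_n$ and $\Delta(\xi,z)=1+|\xi-z|/\rho(z)$. Since $\rho$ is 1-Lipschitz,
$$\rho(\xi)\le\rho(z)\Delta(\xi,z).\tag{5.1}$$
For $E\in H^*$ we use the following facts from [2].

**(H1)** $\omega_k(f,s\delta)\le Cs^k\omega_k(f,\delta)$ for $s\ge1$ [2, §1].

**(H2)** For fixed $m$, all large $n$ and every $\zeta\in L$, there is a polynomial $K_\zeta$ of degree at most $n/8$ with
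$$|1-(\zeta-z)K_\zeta(z)|\le C\Delta(\zeta,z)^{-m},\qquad|K_\zeta(z)|\le C/\rho(z)\qquad(z\in L).$$
Here $C=C(E,m)$. This is Dzyadyk's kernel estimate [2, Lemma 1], combined with the doubling property of the distance to level curves stated before that lemma.

**(H3)** Each $\zeta\in L$ is the initial point of a curve $\gamma_\zeta$, parametrized by arc length on $[0,\infty)$, with $\operatorname{dist}(\gamma_\zeta(s),E)\ge c_0s$. Here $c_0=c_0(E)>0$. The curve is an external ray, and the bound follows from the two inequalities opening the proof of [2, Lemma 2].

We also need a standard weighted maximum principle, valid for every $E$.

**Lemma 11.** *(a) Let $W>0$ satisfy*
$$W(\xi)\le A\,W(z)\Delta(\xi,z)^k\qquad(\xi,z\in E).\tag{5.2}$$
*If $h\in A(E)$ and $|h|\le W$ on $L$, then $|h|\le C(A,k)W$ on $E$.*

*(b) If $p\in\mathcal P_n$, $\zeta\in L$ and $|p|\le\Delta(\cdot,\zeta)$ on $L$, then $|p|\le C$ on $B(\zeta,\rho(\zeta))$.*

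*Proof.* Suppose $0<\operatorname{dist}(x,L)\le d$. Since $L$ is connected, Beurling's projection theorem [4, Ch. III] bounds the harmonic measure at $x$ of $L\setminus B(x,R)$ by $C\sqrt{d/R}$. The integral of $\log(1+|\xi-x|/d)$ against this harmonic measure is therefore bounded by an absolute constant.

For (a), apply this to $\log|h|$ with $d=\rho(x)$. For (b), take $d=\rho(\zeta)$ and use $\log|p|-ng$. This function is subharmonic off $L$ and bounded above, and $ng\le1$ on the disc. ∎

The next proposition allows the number of boundary nodes to grow with $n$. The idea of multiplying Dzyadyk's kernel remainder by a polynomial that is small inside comes from [2], where it is credited to Shirokov.

**Proposition 12.** *Let $E\in H^*$, $A\ge1$ and $k\ge1$. There are $C,M,n_0$, depending only on $E,A,k$, such that the following holds for $n\ge n_0$. Let $W$ satisfy (5.2), let $Q$ satisfy (4.2), and let $Z\subset L$ be a finite set with $|z-z'|\ge M\rho(z)$ for distinct $z,z'\in Z$. If $r\in A(E)$ and $|r|\le W$ on $L$, there is $p\in\mathcal P_n$ with*
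$$p=r\ \text{ on }Z,\qquad|r-p|\le CW|Q|\ \text{ on }E.$$

*Proof. Step 1: localized multiples of $Q$.* Use (H2) with $m=k+3$. For $\zeta\in L$, choose $\zeta'\in L$ with $|\zeta'-\zeta|=M_1\rho(\zeta)$, where $M_1$ is a large constant. This is possible for large $n$. By (H2), $|K_{\zeta'}(\zeta)|\ge1/(2M_1\rho(\zeta))$. Put
$$U_\zeta(z)=\big(1-(\zeta-z)K_\zeta(z)\big)\Big(\frac{K_{\zeta'}(z)}{K_{\zeta'}(\zeta)}\Big)^2\frac{Q(z)}{Q(\zeta)}.$$
Then $U_\zeta\in\mathcal P_n$ is divisible by $Q$, and
$$U_\zeta(\zeta)=1,\qquad|U_\zeta(z)|\le C\,\frac{\rho(\zeta)^2}{\rho(z)^2}\,\Delta(\zeta,z)^{-k-3}\quad(z\in L).\tag{5.3}$$
By (5.1) and the Bernstein–Walsh inequality, $|U_\zeta|\le C$ on $D_{t_n}$. Hence $|U_\zeta|\ge1/2$ on $B(\zeta,2\tau\rho(\zeta))$, for a constant $0<\tau\le1/4$.

Finitely many of these discs cover the compact set
$$X=\{\xi\in E:\operatorname{dist}(\xi,L)\le\tau\rho(\xi)\}.$$
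For $\xi\in X\setminus L$, use the first such disc containing $\xi$ to define $U_\xi=U_\zeta/U_\zeta(\xi)$. Since $\rho(\zeta)\le2\rho(\xi)$ and $\Delta(\xi,z)\le\frac32\Delta(\zeta,z)$, (5.3) now holds at every point of $X$. In particular, $Q$ has no zeros in $X$.

*Step 2: interpolation at the zeros of $Q$.* Define
$$\chi=\min\Big\{1,\Big(\frac{2\operatorname{dist}(\cdot,L)}{\tau\rho}-1\Big)_+\Big\}\ \text{ on }E,\qquad\chi=0\ \text{ off }E.$$
This function is Lipschitz, has compact support in $E^\circ$, equals $1$ on $E\setminus X$, and satisfies $|\bar\partial\chi|\le C/\rho$. With $dA$ denoting area measure, put
$$S(z)=\frac1\pi\int_Xr(\xi)\,\bar\partial\chi(\xi)\,\frac{U_\xi(z)-1}{\xi-z}\,dA(\xi).$$
Then $S\in\mathcal P_n$, and the Cauchy–Pompeiu formula gives
$$S(z)=\chi(z)r(z)+\frac1\pi\int_Xr(\xi)\,\bar\partial\chi(\xi)\,\frac{U_\xi(z)}{\xi-z}\,dA(\xi).$$
Near a zero of $Q$ in $E$ we have $\chi=1$, and the integral is an analytic multiple of $Q$. Thus $(r-S)/Q\in A(E)$. For $z\in L$, Lemma 11(a) and (5.1)–(5.3) give
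$$|S(z)|\le CW(z)\int_{\mathbb C}\frac{\Delta(\xi,z)^{-2}}{\rho(z)|\xi-z|}\,dA(\xi)\le CW(z).$$

*Step 3: interpolation on $Z$.* For $M\ge1$, the discs $B_\zeta=B(\zeta,\rho(\zeta)/4)$, $\zeta\in Z$, are disjoint. For $z\in L$, (5.1)–(5.3) give
$$\frac{W(\zeta)}{W(z)}|U_\zeta(z)|\le\frac C{\rho(z)^2}\int_{B_\zeta}\Delta(\xi,z)^{-3}\,dA(\xi).$$
The sum over $\zeta\in Z$ is therefore at most $C$. If $z\in Z$, the discs with $\zeta\ne z$ lie outside $B(z,\frac34M\rho(z))$, so their total contribution is at most $C/M$.

Choose $M$ so that this contribution is at most $1/2$. The matrix $\big(W(\zeta)U_\zeta(z)/W(z)\big)_{z,\zeta\in Z}$ then has an inverse of $\ell^\infty$ operator norm at most $2$. Hence there are numbers $|x_\zeta|\le C$ for which
$$p=S+\sum_{\zeta\in Z}x_\zeta W(\zeta)U_\zeta$$
equals $r$ on $Z$. The function $(r-p)/Q$ belongs to $A(E)$ and is bounded by $CW$ on $L$. Apply Lemma 11(a). ∎

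**Proof of Theorem 1.** Let $q_n$ satisfy (1.1). This part of Theorem A does not use (1.2). If $\omega_k(f,\cdot)\equiv0$, then $q_n=f$ and there is nothing to prove. Otherwise, by (H1) and (5.1), the weight $W=C\omega_k(f,\rho_n)$ is positive and satisfies (5.2) uniformly in $n$.

Fix a sequence $(a_j)$ of distinct points of $E^\circ$ that contains all interior nodes and meets every component. Take $Q$ from Corollary 10, with $N_j=\lfloor c_j^*\lambda_n(a_j)\rfloor$. For large $n$, Lemma 5(c) shows that $Q$ vanishes at all interior nodes. Since $\max_L\rho_n\to0$, the boundary nodes then also satisfy the separation condition in Proposition 12.

Apply that proposition to $r=f-q_n$, and put $p_n=q_n+p$. Then $p_n$ interpolates $f$ at all nodes, and (4.3) gives
$$|f(z)-p_n(z)|\le C\omega_k(f,\rho_n(z))\exp\Big(-\sum_j\lfloor c_j^*\lambda_n(a_j)\rfloor\,g_{a_j}(z)\Big)\qquad(z\in E).$$
Together with Lemma 5(d), this proves the theorem for large $n$. For the remaining $n$, take $p_n=q_n$. ∎

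## 6. Proof of Theorem 3

In case (i), let $\beta=0$ and $\mathcal B=A(E)$. In case (ii), let $\mathcal B$ be the Banach space of $\beta$-Hölder functions in $A(E)$. Suppose that the assertion fails.

*Step 1: uniformity.* Let $\mathcal F_j$ consist of those $f\in\mathcal B$ such that, for every $n$, some $p\in\mathcal P_n$ satisfies
$$|f-p|\le j\rho_n^\beta\ \text{ on }L,\qquad\|f-p\|_K\le je^{-\Lambda_n/j}.$$
These sets cover $\mathcal B$. They are convex and symmetric, and they are closed because $\mathcal P_n$ is finite-dimensional. By Baire's theorem, one of them contains a ball about zero. Thus, for every $f\in\mathcal B$ and every $n$, there is $p\in\mathcal P_n$ with
$$|f-p|\le C\|f\|_{\mathcal B}\,\rho_n^\beta\ \text{ on }L,\qquad\|f-p\|_K\le C\|f\|_{\mathcal B}\,e^{-c\Lambda_n}.\tag{6.1}$$

*Step 2: a test function.* Let $n$ be large. Take $\zeta$ and $z(x)$ from (2.3), and now write $\rho=\rho_n(\zeta)$. Constants below are independent of $n$ and $x$. There is an absolute $q>1$ such that, for all small $x>0$, the points $z'=z(x)$ and $z''=z(qx)$ satisfy
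$$s:=|z'-\zeta|\asymp x\rho,\qquad48s\le|z''-\zeta|\le Cx\rho\le\rho/2.$$
We construct $f$ with
$$\|f\|_{\mathcal B}\le C,\qquad\|f\|_E\le Cs^\beta,\qquad|f(z')-f(z'')|\ge cs^\beta.\tag{6.2}$$

In case (ii), take $f(z)=s^{1+\beta}/(z-\gamma_\zeta(s))$. By (H3), it is bounded on $E$ by $Cs^\beta$ and has Lipschitz constant at most $Cs^{\beta-1}$ there. Also $|f(z')|\ge s^\beta/2$ and $|f(z'')|\le s^\beta/47$.

In case (i), choose a Jordan arc $\gamma\subset\Omega\cap\overline{B(\zeta,2s)}$ of diameter at least $s$. Let $f$ map its complement conformally onto $\mathbb D$, with $f(\infty)=0$. If $\mu_\gamma$ is the equilibrium measure of $\gamma$, then
$$|f(z)|=\operatorname{cap}(\gamma)\exp\Big(-\int\log|z-\xi|\,d\mu_\gamma(\xi)\Big).$$
Since $s/4\le\operatorname{cap}(\gamma)\le2s$, we get $|f(z')|\ge1/12$ and $|f(z'')|\le1/23$.

*Step 3: the contradiction.* Take $p$ from (6.1). By (5.1) and (6.2), $|p|\le C\rho^\beta\Delta(\cdot,\zeta)$ on $L$. Lemma 11(b) and Cauchy's estimate give
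$$|p(z')-p(z'')|\le Cx\rho^\beta.\tag{6.3}$$

Put $h=f-p$ in case (i), and $h=\rho^{1-\beta}(f-p)/(z-\gamma_\zeta(\rho))$ in case (ii). In the latter case, (H3) gives $|z-\gamma_\zeta(\rho)|\asymp\rho+|z-\zeta|$ on $E$. So in both cases
$$\|h\|_E\le C,\qquad\|h\|_K\le Ce^{-c\Lambda_n}.$$
By (2.1), $h\circ\phi^{-1}$ is analytic for $|w|<e^{-\eta}$. By Schwarz's lemma, $\phi^{-1}$ maps a disc $|w|\le\tau$, with $\tau$ independent of $n$, into $K$. The three circles theorem yields
$$|h(z')|+|h(z'')|\le C\exp\big(-cx\Lambda_n/\lambda_n(a)\big).$$
Combining this with (6.2) and (6.3), and dividing by $\rho^\beta$, we obtain
$$x^\beta\le Cx+C\exp\big(-cx\Lambda_n/\lambda_n(a)\big).$$
Since $\beta<1$, we can fix $x$ with $Cx\le x^\beta/2$. It follows that $\Lambda_n/\lambda_n(a)$ is bounded, a contradiction. ∎

## 7. Proof of Theorem 4

**(i)** Harnack's inequality gives $|\nabla\log g|\le2/\operatorname{dist}(\cdot,E)$. Integrating along the curve in (H3) gives $g(\gamma_\zeta(s))\ge cs^{2/c_0}$ for $0<s\le1$. Hence $\max_L\rho_n\le Cn^{-c_0/2}$, and Lemma 5(c) applies.

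**(ii)** By Lemma 5(a), $n/\lambda_n(a)\to\sup_t\eta(t)/t$. For $\kappa>0$, the function $v=\kappa g-g_a$ has distributional Laplacian $2\pi(\kappa\mu+\delta_a-\nu_a)$. Thus $\nu_a\le\kappa\mu$ exactly when $v$ is subharmonic in $\mathbb C\setminus\{a\}$.

If this holds, $v+u_t$ is subharmonic in $D_t$ and equals $\kappa t$ on $\Gamma_t$. Evaluating on $L$ gives $\eta(t)\le\kappa t$.

Conversely, suppose that $\eta(t)\le\kappa t$ for all $t$. Extend $u_t$ by zero, and put $v_t=\kappa\max(g,t)-u_t$. This function is harmonic off $\Gamma_t\cup\{a\}$. By (2.2), $v_t\ge\kappa g$ in $\Omega$, with equality on $\Gamma_t$. So $v_t$ has the sub-mean-value property on $\Gamma_t$, and is subharmonic off $a$. By (2.1), $|v_t-v|\le2\kappa t$. Letting $t\to0$ shows that $v$ is subharmonic off $a$.

**(iii)** For any $E$ and large $n$,
$$\eta(t_n)\asymp\sup_{\zeta\in L}\ \sup_{B(\zeta,\rho_n(\zeta)/2)}g_a.\tag{7.1}$$
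Indeed, Harnack's inequality gives $g_a\le u_{t_n}\le3\eta(t_n)$ on these discs, and (2.3) gives the opposite bound.

Both sides of a quasicircle are non-tangentially accessible domains. By Jerison and Kenig [5, §4], for $\zeta\in L$ and small $r$,
$$\sup_{B(\zeta,r)}g_a\asymp\nu_a(B(\zeta,r))\asymp\nu_a(B(\zeta,2r)),$$
and the same holds for $g$ and $\mu$. By doubling and Ahlfors' three-point condition, a small arc $I\ni\zeta$ and the disc $B(\zeta,\operatorname{diam}I)$ have comparable measure, for both $\nu_a$ and $\mu$.

Let $I_\zeta$ be a positively oriented arc starting at $\zeta$, with diameter $\rho_n(\zeta)$. The supremum of $g$ on $B(\zeta,\rho_n(\zeta))$ is $t_n$. Together with (7.1), this gives
$$\mu(I_\zeta)\asymp1/n,\qquad\eta(t_n)\asymp\sup_\zeta\nu_a(I_\zeta).$$
Put $m(\delta)=\sup\{\nu_a(I):\mu(I)\le\delta\}$, the supremum being over arcs. Then $\sup_\zeta\nu_a(I_\zeta)$ lies between $m(c/n)$ and $m(C/n)$. Since $m$ is increasing and subadditive, both are comparable to $m(1/n)$.

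**(iv)** The curve is a quasicircle. By the classical estimates for conformal maps at corners [7, Theorem 3.9], at arc-length distance $s$ from the $i$-th corner,
$$d\mu\asymp s^{1/\theta_i-1}\,ds,\qquad d\nu_a\asymp s^{1/(2-\theta_i)-1}\,ds.$$
Away from the corners, both measures are comparable to arc length. Let $x\asymp s^{1/\theta_i}$ be the equilibrium measure of the arc from the corner. Then $d\nu_a/d\mu\asymp x^{\theta_i/(2-\theta_i)-1}$. Hence $m(\delta)\asymp\delta^{\theta/(2-\theta)}$, and (iii) completes the proof. ∎

## References

1. V. V. Andrievskii, *Constructive function theory on sets of the complex plane through potential theory and geometric function theory*, Surv. Approx. Theory 2 (2006), 1–52.
2. V. V. Andrievskii, I. E. Pritsker and R. S. Varga, *Simultaneous approximation and interpolation of functions on continua in the complex plane*, J. Math. Pures Appl. 80 (2001), 373–388; arXiv:math/0005032.
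3. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
4. J. B. Garnett and D. E. Marshall, *Harmonic Measure*, Cambridge University Press, 2005.
5. D. S. Jerison and C. E. Kenig, *Boundary behavior of harmonic functions in non-tangentially accessible domains*, Adv. Math. 46 (1982), 80–147.
6. V. V. Maimeskul, *Approximation of analytic functions by "near best" polynomial approximants*, Ukrain. Mat. Zh. 44 (1992), 208–214.
7. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
8. E. B. Saff and V. Totik, *Behavior of polynomials of best uniform approximation*, Trans. Amer. Math. Soc. 316 (1989), 567–593.
9. N. A. Shirokov, *Polynomial D-approximations that exponentially decrease strictly inside a continuum*, St. Petersburg Math. J. 6 (1995), 1249–1273.
10. N. A. Shirokov, *Polynomial approximations in a convex domain in $\mathbb C^n$ with the exponential decaying inside*, Zap. Nauchn. Sem. POMI 503 (2021), 154–171.
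11. N. A. Shirokov and V. Totik, *Polynomial approximation on the boundary and strictly inside*, Constr. Approx. 10 (1994), 145–152.
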